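\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Anzai flows and translation of polynomials]
{The $K$-groups of Anzai flows and translation of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Reihani and Milnes for the rank of
the $K$-groups of $\mathcal{C}(\T^n)\rtimes_\alpha\Z$, where $\alpha$ is
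the Anzai transformation or any other homeomorphism that is unipotent of
maximal degree on first cohomology. The representation theory of
$\mathfrak{sl}_2$ is replaced by the observation that the translation
$x\mapsto x+1$ carries $x^i(x-1)^{d-i}$ to $x^{d-i}(x+1)^i$. No raising
operator, commutation relation or inner product is needed in its place.
Their description of the simple infinite dimensional quotients of
$C^*(\mathfrak{D}_n)$ as matrix algebras is also given a short proof.
\end{abstract}
\maketitle

\section{Introduction}

On the circle the Anzai flow is an irrational rotation, and both $K$-groups
of its crossed product have rank $2$ \cite{PV,Rie}. For the Anzai crossed
products $\mathcal{A}_{n,\theta}$ of the tori of dimensions $n=2$ and $n=3$
the ranks are $3$ and $4$; see \cite{Ji,Wal}. Reihani and Milnes \cite{RM}
settled all dimensions. They proved that the common rank $a_n$ of the two
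$K$-groups is the constant term of
$$(1+z)\prod_{j=1}^n\bigl(1+z^{2j-n-1}\bigr),$$
and that this is also the rank for every homeomorphism of $\T^n$ whose
integer matrix is unipotent of maximal degree. They also realized
$\mathcal{A}_{n,\theta}$ as a quotient of the $C^*$-algebra of a nilpotent
group $\mathfrak{D}_n$ and found all its other simple infinite dimensional
quotients, extending work of Milnes and Walters such as \cite{MW}.

The difficulty in the rank formula is to show that a certain nilpotent
derivation $\partial$ of an exterior algebra has maximal rank between
consecutive weight spaces. In \cite{RM}, and again in \cite{Rei}, this is
done by including $\partial$ in a representation of
$\mathfrak{sl}_2(\mathbb{C})$, and applying Weyl's theorem and the
classification of the irreducible modules. The maximal rank statement is a
form of Sylvester's theorem on semi-invariants \cite{Syl}. It follows from
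the hard Lefschetz theorem as well \cite{Sta}, and the same count occurs in
the cohomology of filiform Lie algebras \cite{AS}. The simplest earlier
proofs that we know are those by linear algebra; see Proctor \cite{Pro},
and Chen and Jia \cite{CJ} for the classical version. These construct a
second operator, which raises weights, and compute its commutator with
$\partial$. The commutation relation is then iterated, or combined with an
inner product.

In the present paper the second operator is not needed. We realize the
unipotent matrix as translation of polynomials. Two explicit triangular
bases then give a direct sum decomposition (Lemma \ref{split}). Directness
of the sum gives the required injectivity of $\partial$, and the fact that
the sum is the whole space gives the required surjectivity. The rank
formula follows for both parities of $n$ at once (Theorem \ref{main}). This
proof occupies Section 4 and can be read directly after the present
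section. Sections 2 and 3 treat the simple quotients. There, passing to a
corner replaces the minimality induction, the topological conjugacy and the
matrix computations of \cite[Sections 4 and 5]{RM}.

Several ingredients are borrowed. The reduction of $K$-theory to exterior
powers, the passage to a derivation, and the use of central powers of the
generators are from \cite{RM}. The corner argument is the standard finite
case of Green's imprimitivity theorem \cite{Gre}. The two bases are
variants of the Bernstein basis. Such bases, and the opposite flags they
define, are familiar from the equitable presentation of $\mathfrak{sl}_2$
and its quantum analogue (see \cite{Ter}), and splitting a space by opposite
filtrations is a standard device of Hodge theory. Our contribution is the
deduction of the rank formula from this one splitting, which we have not
found in the literature.

We end this section with a definition and a classical theorem. Throughout,
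$[a,b]=aba^{-1}b^{-1}$.

\begin{defi}
A \textbf{Furstenberg transformation} of $\T^n$ is a map
$$F(v_1,\ldots,v_n)=\bigl(e^{2\pi i\theta}v_1,\ f_1(v_1)v_2,\ \ldots,\
f_{n-1}(v_1,\ldots,v_{n-1})v_n\bigr),$$
where $f_j:\T^j\to\T$ is continuous and has non-zero degree in $v_j$. It is
\textbf{affine} if the $f_j$ are monomials. When $f_j=v_j$ for all $j$, it
is the \textbf{Anzai transformation}, and
$\mathcal{C}(\T^n)\rtimes_F\Z$ is written $\mathcal{A}_{n,\theta}$.
\end{defi}

\begin{theo}[\cite{Fur}, \cite{Pow}, {\cite[Corollary 3.3.10]{Tom}}]
\label{furst}
An affine Furstenberg transformation $F$ with irrational $\theta$ is
minimal and uniquely ergodic, and $\mathcal{C}(\T^n)\rtimes_F\Z$ is simple
with a unique tracial state.
\end{theo}

This theorem is used only for the simple quotients, and plays no part in
the proof of the rank formula.

\section{The group $\mathfrak{D}_n$ and its flows}

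Let $\mathfrak{D}_n=\Z^{n+1}\rtimes\Z$ be the group with generators
$U,V_0,\ldots,V_n$, where the $V_j$ commute with each other and
$$[U,V_0]=1,\qquad [U,V_j]=V_{j-1}\quad(1\le j\le n).$$
The same letters will denote the corresponding unitaries in any quotient of
$C^*(\mathfrak{D}_n)$. We have
$C^*(\mathfrak{D}_n)=\mathcal{C}(\T^{n+1})\rtimes_S\Z$, where
$$S(v_0,\ldots,v_n)=(v_0,\ v_0v_1,\ \ldots,\ v_{n-1}v_n).$$
The map $S$ also acts on the first $i+1$ coordinates alone, for each $i$.
Induction on $q\ge1$ gives
\begin{equation}\label{iterate}
[U^q,V_j]=\prod_{l=0}^{j-1}V_l^{\binom{q}{j-l}}.
\end{equation}

\begin{nota}
Call $\mu=(\mu_0,\ldots,\mu_i)\in\T^{i+1}$, with $0\le i<n$,
\emph{admissible} if $\mu_0,\ldots,\mu_{i-1}$ are roots of unity and
$\mu_i$ is not. Its $S$-orbit $Y$ is finite: if $\mu_l^N=1$ for all $l<i$,
then along the orbit each coordinate changes only by $N$-th roots of unity.
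Put
$$q=|Y|,\qquad m=n-i,\qquad
\zeta=\prod_{l=0}^{i}\mu_l^{\binom{q}{i+1-l}},\qquad
A_\mu=\mathcal{C}(Y\times\T^m)\rtimes_S\Z.$$
Let $B_\mu$ be the universal $C^*$-algebra generated by a unitary
$\tilde U$ and commuting unitaries $\tilde V_1,\ldots,\tilde V_m$ with
\begin{equation}\label{rel}
[\tilde U,\tilde V_1]=\zeta,\qquad
[\tilde U,\tilde V_j]=\prod_{l=1}^{j-1}\tilde V_l^{\binom{q}{j-l}}
\quad(2\le j\le m).
\end{equation}
\end{nota}

The algebra $B_\mu$ is the crossed product of an affine Furstenberg
transformation of $\T^m$, because $\binom q1\neq0$. Since $\zeta$ is
$\mu_i^q$ times a root of unity, Theorem \ref{furst} applies to it.

For $i=0$ and $\mu_0=e^{2\pi i\theta}$ we get
$A_\mu=\mathcal{A}_{n,\theta}$. For $i\ge1$, drop the constant coordinate
$v_0=\mu_0$ and divide $v_l$ by $\mu_l$ for $1\le l\le i$. This turns $S$
on $Y\times\T^m$ into the flow $\mathcal{F}_i$ of \cite{RM}, with
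$\lambda=\mu_0$. Thus $A_\mu$, $B_\mu$, $q$ and $\zeta$ are the objects
called $A^{(n)}_i$, $B^{(n)}_i$, $C_i$ and $\zeta_i$ there.

\section{Matrix representations for the simple quotients of
$C^*(\mathfrak{D}_n)$}

\begin{lemm}\label{corner}
Let $A$ be a non-zero quotient of $C^*(\mathfrak{D}_n)$, and let
$0\le i\le n$. Suppose that the joint spectrum of $V_0,\ldots,V_i$ is the
$S$-orbit of a point $\mu$ and has $q<\infty$ elements. Let $p$ be the
spectral projection at $\mu$. Then $A\cong M_q(pAp)$, and $pAp$ is
generated by $pU^q$ and $pV_{i+1},\ldots,pV_n$. If $\mu$ is admissible,
then $pAp\cong B_\mu$.
\end{lemm}

\begin{proof}
The projections $U^jpU^{-j}$, $0\le j<q$, are orthogonal with sum $1$. So
the $U^jpU^{-k}$, $0\le j,k<q$, are matrix units, and $A\cong M_q(pAp)$.
The projection $p$ commutes with $U^q$ and with every $V_j$. Also
$pV_l=\mu_lp$ for $l\le i$, and $pU^kp=0$ unless $q$ divides $k$. The
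elements $V_0^{k_0}\cdots V_n^{k_n}U^k$ span a dense subspace of $A$, so
$pAp$ has the stated generators.

Let $\mu$ be admissible, and put $\tilde U=pU^q$ and $R_j=pV_{i+j}$. By
\eqref{iterate},
$$[\tilde U,R_j]=\gamma_j\prod_{l=1}^{j-1}R_l^{\binom{q}{j-l}}
\qquad(1\le j\le m)$$
for some $\gamma_j\in\T$, with $\gamma_1=\zeta$. Choose
$s_1,\ldots,s_{m-1}\in\T$ successively so that
$\prod_{l=1}^{j-1}s_l^{\binom{q}{j-l}}=\gamma_j$ for $2\le j\le m$. This is
possible because $s_{j-1}$ occurs with exponent $q$. Put $s_m=1$. Then
$\tilde U$ and $\tilde V_j=s_jR_j$ satisfy \eqref{rel}. Hence $pAp$ is a
non-zero quotient of the simple algebra $B_\mu$.
\end{proof}

The next theorem recovers \cite[Theorems 4.2 and 5.8]{RM}.

\begin{theo}\label{quot}
Up to isomorphism, the simple infinite dimensional quotients of
$C^*(\mathfrak{D}_n)$ are exactly the algebras $A_\mu$ with $\mu$
admissible. Moreover $A_\mu\cong M_q(B_\mu)$, and $A_\mu$ has a unique
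tracial state.
\end{theo}

\begin{proof}
Each $A_\mu$ is a quotient of $C^*(\mathfrak{D}_n)$, and
$A_\mu\cong M_q(B_\mu)$ by the lemma. So it is simple and infinite
dimensional, with a unique tracial state.

Conversely, let $A$ be a simple infinite dimensional quotient. Its center
is $\mathbb{C}$. Let $i$ be the least index for which $V_i$ has infinite
order, or $i=n$ if there is no such index. Choose $N\ge1$ with $V_l^N=1$
for all $l<i$. Then $V_i^N$ commutes with $U$, so it is a scalar. The joint
spectrum $Y$ of $V_0,\ldots,V_i$ is therefore finite. It is $S$-invariant,
and the spectral projection of any orbit in it is central, so it is the
orbit of one point $\mu$.

If $i=n$, the lemma makes $A$ a matrix algebra over a simple commutative
algebra, hence finite dimensional. So $i<n$. Then $V_i$ has infinite order
and $V_i^N=\mu_i^N$, which shows that $\mu$ is admissible. The lemma now
gives $A\cong M_q(B_\mu)\cong A_\mu$.
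\end{proof}

\section{$K$-theory for $\mathcal{A}_{n,\theta}$ and related crossed
products}

Let $\alpha$ be a homeomorphism of $\T^n$, and let
$\mathsf{A}\in\mathrm{GL}(n,\Z)$ be its matrix on $H^1(\T^n;\Z)=\Z^n$. By
the K\"unneth formula \cite{Ati}, the ring $K^*(\T^n)$ is the exterior
algebra $\Lambda^*\Z^n$ on the classes of the coordinate functions, graded
by parity, and $\alpha$ acts on it by $\wedge^*\mathsf{A}$. The
Pimsner--Voiculescu theorem \cite{PV} gives exact sequences, for $j=0,1$,
$$0\to\coker\bigl((\wedge^*\mathsf{A}-\id)|_{K^j}\bigr)\to
K_j(\mathcal{C}(\T^n)\rtimes_\alpha\Z)\to
\ker\bigl((\wedge^*\mathsf{A}-\id)|_{K^{1-j}}\bigr)\to0.$$
The kernel and cokernel of a square matrix have equal rank. Hence
\begin{equation}\label{pv}
\rank K_j(\mathcal{C}(\T^n)\rtimes_\alpha\Z)
=\sum_{r=0}^n\dim_\Q\ker(\wedge^r\mathsf{A}-\id)\qquad(j=0,1).
\end{equation}

\subsection{A polynomial model for the matrix}
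From now on $\mathsf{A}$ is \emph{unipotent of maximal degree}, that is,
$(\mathsf{A}-\id)^n=0$ and $(\mathsf{A}-\id)^{n-1}\ne0$. This holds for
every Furstenberg transformation, since its matrix is unitriangular with
non-zero entries next to the diagonal.

Put $d=n-1$, let $E$ be the space of rational polynomials in $x$ of degree
at most $d$, and define
$$(\tau f)(x)=f(x+1)\qquad(f\in E).$$
As $\tau-\id$ lowers the degree of a non-constant polynomial by exactly
one, $\tau$ is also unipotent of maximal degree. So $\mathsf{A}$ and $\tau$
each consist of one Jordan block, and they are similar over $\Q$. We may
therefore replace $\mathsf{A}$ by $\tau$ in \eqref{pv}. The induced
automorphism of $\Lambda^*E$ is again denoted by $\tau$.

\begin{nota}
Fix $r$ with $0\le r\le n$, and put $W=\Lambda^rE$. For
$I=\{i_1<\cdots<i_r\}\subset\{0,\ldots,d\}$, let
$$e_I=x^{i_1}\wedge\cdots\wedge x^{i_r},\qquad
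w(I)=\sum_{i\in I}(2i-d).$$
We call $w(I)$ the \emph{weight} of $e_I$. The span of the $e_I$ of weight
$k$ is $W_k$, and $W_{\ge k}$, $W_{>k}$, $W_{\le k}$ are the corresponding
sums of these spaces.
\end{nota}

\subsection{The fixed vectors of translation}

\begin{lemm}\label{split}
$W=W_{>0}\oplus\tau W_{\ge0}$.
\end{lemm}

\begin{proof}
For $0\le i\le d$, put
$$b_i=x^i(x+1)^{d-i},\qquad c_i=x^i(x-1)^{d-i},
\qquad\text{so that}\quad\tau c_i=b_{d-i}.$$
Let $b_I$ and $c_I$ be their wedge products over $i\in I$. Both $b_i$ and
$c_i$ are $\pm x^i$ plus higher powers of $x$. Hence both $b_I$ and $c_I$
are $\pm e_I$ plus terms of greater weight. So for every $k$, the $b_I$
with $w(I)\ge k$ form a basis of $W_{\ge k}$, and so do the $c_I$ with
$w(I)\ge k$.

Now $\tau c_I=\pm b_J$, where $J=\{d-i\mid i\in I\}$ and $w(J)=-w(I)$. Thus
the $b_J$ with $w(J)\le0$ span $\tau W_{\ge0}$. The remaining members of
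the basis $\{b_J\}$ of $W$ span $W_{>0}$.
\end{proof}

\begin{prop}\label{fixed}
The kernel of $\tau-\id$ on $W$ has dimension $\dim W_0+\dim W_{-1}$.
\end{prop}

\begin{proof}
Let $\partial$ be the derivation of $\Lambda^*E$ that extends
differentiation of polynomials:
$$\partial(f_1\wedge\cdots\wedge f_r)
=\sum_{s=1}^rf_1\wedge\cdots\wedge f_s'\wedge\cdots\wedge f_r.$$
It maps $W_k$ into $W_{k-2}$ and is nilpotent. The algebra automorphisms
$\exp\partial$ and $\tau$ agree on $E$ by Taylor's formula, so they are
equal. Hence
$$\tau-\id=\partial\,(\id+\partial/2!+\partial^2/3!+\cdots).$$
The second factor is invertible and commutes with $\partial$, so
$\tau-\id$ and $\partial$ have the same kernel and the same image in $W$.

If $v\in W_{>0}$ and $\partial v=0$, then $v=\tau v$ lies in both summands
of Lemma \ref{split}, so $v=0$. Since $\partial$ is homogeneous, it follows
that
$$\ker\partial\subset W_{\le0}.$$
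Next, $\tau u-u\in\partial W$ for all $u\in W$, so Lemma \ref{split} gives
$W=W_{\ge0}+\partial W$. Taking components of weight $k<0$, we get
$W_k=\partial W_{k+2}$. In particular
$$\partial W_{\le0}=W_{\le-2}.$$
Therefore
$\dim\ker\partial=\dim W_{\le0}-\dim W_{\le-2}=\dim W_0+\dim W_{-1}$.
\end{proof}

\subsection{Partitions and generating functions for the rank}
Let $P(n,r,k)$ be the number of $r$-element subsets of $\{1,\ldots,n\}$
with sum $k$. The following theorem contains the main results of
\cite[Subsections 6.1--6.3]{RM}.

\begin{theo}\label{main}
Let $\alpha$ be a homeomorphism of $\T^n$ whose matrix $\mathsf{A}$ is
unipotent of maximal degree, for example any Furstenberg transformation.
\begin{itemize}
\item[(a)] For $0\le r\le n$,
$$\rank\ker(\wedge^r\mathsf{A}-\id)
=P\bigl(n,r,\lfloor r(n+1)/2\rfloor\bigr).$$
\item[(b)] Both $K$-groups of $\mathcal{C}(\T^n)\rtimes_\alpha\Z$ have rank
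$$a_n=\sum_{r=0}^nP\bigl(n,r,\lfloor r(n+1)/2\rfloor\bigr),$$
which does not depend on $\alpha$.
\item[(c)] The number $a_n$ is the constant term of
$$\prod_{j=1}^n\bigl(1+t^{j-\frac{n+1}2}\bigr)\quad(n\text{ odd}),\qquad
\bigl(1+t^{\frac12}\bigr)\prod_{j=1}^n\bigl(1+t^{j-\frac{n+1}2}\bigr)
\quad(n\text{ even}).$$
\end{itemize}
\end{theo}

\begin{proof}
By Proposition \ref{fixed}, the rank in (a) is the number of $r$-element
sets $I$ with $w(I)\in\{0,-1\}$. Since
$w(I)=2\sum_{i\in I}(i+1)-r(n+1)$, this condition says that
$\sum_{i\in I}(i+1)=\lfloor r(n+1)/2\rfloor$. This proves (a), and (b)
follows from \eqref{pv}.

Thus $a_n$ counts all subsets $I$ of $\{0,\ldots,d\}$ of weight $0$ or
$-1$. So it is the constant term of
$$(1+z)\sum_Iz^{w(I)}=(1+z)\prod_{j=1}^n\bigl(1+z^{2j-n-1}\bigr).$$
For odd $n$ all weights are even, and the factor $1+z$ can be omitted.
Putting $z=t^{1/2}$ gives (c).
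\end{proof}

\begin{example}
For $n=4$, the monomials $1,x,x^2,x^3$ have weights $-3,-1,1,3$. The
subsets of these weights with sum $0$ or $-1$ are
$$\emptyset,\quad\{-1\},\quad\{-1,1\},\quad\{-3,3\},\quad\{-3,-1,3\},
\quad\{-3,-1,1,3\}.$$
So $a_4=6$, in agreement with \cite[Table 1]{RM}.
\end{example}

\begin{coro}
Both $K$-groups of $C^*(\mathfrak{D}_n)$ have rank $a_{n+1}$. Both
$K$-groups of its simple quotient $A_\mu$, where
$\mu=(\mu_0,\ldots,\mu_i)$, have rank $a_{n-i}$.
\end{coro}

\begin{proof}
Apply Theorem \ref{main} to $S$ on $\T^{n+1}$, and to the Furstenberg
transformation of $\T^{n-i}$ that defines $B_\mu$. By Theorem \ref{quot},
$A_\mu$ and $B_\mu$ have the same $K$-groups.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item The proof of Theorem \ref{main} does not presuppose Sylvester's
theorem in any form. It reproves the unimodality of the Gaussian
coefficients, which are the dimensions of the non-zero spaces $W_k$. Indeed,
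we have shown that $\partial:W_k\to W_{k-2}$ is injective for $k>0$ and
surjective for $k<2$.

\item Maximal degree is not essential to the method. Suppose that
$\mathsf{A}$ is unipotent with Jordan blocks of sizes $n_1,\ldots,n_s$.
Take for $E$ the direct sum of $s$ spaces of polynomials, and define the
weights and the two bases in each summand separately. The proofs of Lemma
\ref{split} and Proposition \ref{fixed} are unchanged, and the rank of the
$K$-groups is the constant term of
$$(1+z)\prod_{l=1}^s\prod_{j=1}^{n_l}\bigl(1+z^{2j-n_l-1}\bigr).$$

\item Lemma \ref{split} holds over $\Z$. Denominators enter through the
similarity of $\mathsf{A}$ with $\tau$ and through the proof of Proposition
\ref{fixed}. For this reason the argument does not determine the torsion
of the $K$-groups, which by \cite[Table 1]{RM} first appears for
$\mathcal{A}_{6,\theta}$.
\end{enumerate}

\end{document}
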